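\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\bH}{\mathbb H}
\newcommand{\RZ}{\R/\Z}
\newcommand{\HO}{\mathcal H_0}
\newcommand{\ant}{\mathcal A}
\newcommand{\fb}{\mathfrak b}
\newcommand{\binf}{\boldsymbol\infty}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\term}[1]{\textbf{\textit{#1}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A Short Proof of the Fjord Theorem]
{Antipode Preserving Cubic Maps:\\ a Short Proof of the Fjord Theorem}
\author{Claude}
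\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Fjord Theorem of Bonifant, Buff and Milnor: for cubic maps commuting with the antipodal map, every balanced parameter ray of odd period lands on the circle at infinity, at the point given by its rotation number. Maps far out on the ray have a self-antipodal loop whose points are moved a bounded hyperbolic distance by a fixed iterate. One computation with $w\mapsto w-1/w$ shows that these loops cannot survive at a finite limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}\label{s1}

A rational map which commutes with the \term{antipodal map} $z\mapsto-1/\overline z$ must have odd degree, so the first non-linear examples are cubic. Bonifant, Buff and Milnor \cite{BBM} studied the cubic examples with a critical fixed point, in the normal form
\[
f_q(z)=z^2\,\frac{q-z}{1+\overline q z}.
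\]
Since $f_q$ and $f_{-q}$ are conjugate, we take $s=q^2$ as parameter. The \term{central hyperbolic component} $\HO$ is the one containing $s=0$, where the map is $-z^3$. This component is unbounded, and reaches infinity through narrow channels called \term{fjords}. The purpose of this note is to simplify the proof that they exist.

For $s\in\HO$, stability of hyperbolic maps \cite{MSS} shows that the Julia set $J$ is a Jordan curve on which $f_q$ is conjugate to angle tripling. Its inside is the basin $B$ of zero, and its outside is the basin of infinity. The map $B\to B$ has degree three. Hence for $s\ne0$ it has just one critical point $c\neq0$, which is simple.

\begin{definition}{\bf Parameter Rays.}
Let $s\in\HO\ssm\{0\}$. The inverse B\"ottcher map $\psi$, with $\psi(0)=0$ and $f_q(\psi(\zeta))=\psi(\zeta^2)$, is univalent on a maximal disk $\D_r=\{|\zeta|<r\}$, where $r<1$. Exactly one radius is carried to a path ending at $c$.\footnote{See \cite[Theorem 9.3]{M}. The function $|\psi^{-1}|$ extends subharmonically to $B$. Two such paths would enclose points at which it equals $r$, against the maximum principle.} The endpoint $\fb(s)$ of this radius is the B\"ottcher coordinate of $c$. The \term{parameter ray} $\mathcal R_\vartheta$ consists of the parameters with $\fb(s)=re^{2\pi i\vartheta}$, $0<r<1$.

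The \term{circled plane} is the closed disk obtained from the $s$-plane by adjoining a point $\binf_\tau$ for each $\tau\in\RZ$. Convergence to $\binf_\tau$ means that $|s|\to\infty$ and $s/|s|\to e^{2\pi i\tau}$.
\end{definition}

\begin{definition}{\bf Balance.}
Let $t=m/n$ be in lowest terms, with $0\le m<n$ and $n$ odd. Angle doubling has a unique cycle of period $n$ in which every point advances $m$ places in cyclic order \cite{G}. When its points are listed in increasing order in $[0,1)$, the middle one is the \term{balanced angle} for $t$.
\end{definition}

\begin{theorem}[\bf Fjord Theorem {\cite[Theorem 7.1]{BBM}}]\label{T-fj}
Let $t$ be rational with odd denominator, and let $\vartheta$ be its balanced angle. Then $\mathcal R_\vartheta$ lands at $\binf_t$. That is, if $s_k\in\HO$ and $\fb(s_k)=r_ke^{2\pi i\vartheta}$ with $r_k\to1$, then $s_k\to\binf_t$.
\end{theorem}

The numbers $t=m/n$ and $\vartheta$ are fixed from now on. The case $n=1$ is included.

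\subsection*{Outline of the Argument and Its Sources.}

The proof in \cite{BBM} shows that two antipodal repelling cycles would have to merge at a finite limit of the ray. To locate the limits of these cycles, it first proves that parabolic basins in this family are Jordan domains. That step rests on a connectivity theorem for the Julia set, on local connectivity \cite{TY}, and on a length-area argument. It then follows perturbed rays through a repelling petal. The two cycles are recognized as antipodal by means of Goldberg's classification of rotation sets under tripling.

None of these steps is needed here, and no result of \cite{BBM} is assumed. We keep track of a single inequality, calling a point \term{slow} if the $n$-th iterate moves it at most a fixed hyperbolic distance.

Section~\ref{s2} shows that at any limit of the $s_k$ the dynamic ray of angle $\vartheta$ lands at a parabolic point, and deduces that $\binf_t$ is the only possible limit at infinity. This part follows \cite[Theorem 3.5]{BBM}.

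Section~\ref{s3} builds a self-antipodal loop of slow points. Its arcs end along the slanted rays used in \cite{BBM}, which go back to Petersen and Ryd \cite{PR}. The antipodal symmetry of their endpoints was found in \cite{BBM}; here it is read off from the identity $\fl{x}+\fl{x+1/2}=\fl{2x}$. Closed chains of arcs are a known cause of divergence under pinching \cite{T}, and compare also Luo's parallel laminations \cite{L}. Unlike pinching, our construction only bounds the displacement, and does not make it tend to zero.

Section~\ref{s4} shows that slowness passes to limits, and that the slow points of a quadratic parabolic basin approach its boundary only at the parabolic point. The closest earlier result is the Basic Structure Lemma of Petersen and Zakeri \cite{PZ}, for polynomials with connected Julia sets. They take limits of Riemann maps, as we do (see also \cite{De} and \cite{L}), and prove that a limit arc between distinct fixed points requires two critical points in its basin. The simplification in Lemma~\ref{L-root} is to treat all slow points at once, so that the limit never has to be decomposed into arcs.

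Section~\ref{s5} concludes, using the parity obstruction of \cite{BBM}. The classical facts that we need are collected in the Appendix.

\section{Limits along a Parameter Ray}\label{s2}

For $s\ne0$ we replace $f_q$ by the conjugate map
\[
g_s(z)=qf_q(z/q)=z^2\,\frac{1-z/s}{1+\overline\lambda z},
\qquad \lambda=s/|s|,
\]
and write $F_s=g_s^{\circ n}$. In this coordinate the antipodal map is $\ant_s(z)=-|s|/\overline z$, and $\psi'(0)=1$. The formula for $g_s$ also makes sense at $s=\binf_\tau$, with $1/s=0$ and $\lambda=e^{2\pi i\tau}$. As a map into the sphere, $g_s(z)$ is then jointly continuous in $s\neq 0$ and $z\in\C$. The fixed point $z=\infty$ is superattracting for finite $s$, and indifferent otherwise.

Let $s_k$ be as in Theorem~\ref{T-fj}. Since the circled plane is compact, we may assume that $s_k$ converges to some $s_*$, and we must prove that $s_*=\binf_t$. We pass to subsequences freely. Objects belonging to $s_k$ and $s_*$ carry the subscripts $k$ and $*$.

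\begin{lem}\label{L-par}
The limit $s_*$ is non-zero, and the $\psi_k$ converge locally uniformly to a conformal isomorphism $\psi_*$ from $\D$ onto the immediate basin $B_*$ of zero for $g_*$. The ray $x\mapsto\psi_*(xe^{2\pi i\vartheta})$ lands at a parabolic periodic point.
\end{lem}

\begin{proof}[\bf Proof]
Since $g_k(s_k)=0$, the univalent map $\psi_k$ omits $s_k$. By Koebe's theorems, $|s_k|\ge r_k/4$, and a subsequence of the $\psi_k$ converges to a univalent map $\psi_*:\D\to\C$. This limit satisfies $g_*(\psi_*(\zeta))=\psi_*(\zeta^2)$, so its image is $B_*$ by Fact (a) of the Appendix.

By Lemma~\ref{L-land}, the ray lands at a repelling or parabolic fixed point $\xi$ of $F_*$. Suppose that $\xi$ is repelling. Its orbit then avoids $\infty$, so $F_k\to F_*$ uniformly near $\xi$. Hence there is a small round disk $D$ about $\xi$ such that, for all large $k$,
\[
F_k(\partial D)\cap\overline D=\emptyset
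\qquad\text{and}\qquad F_k'\ne0\ \text{ on }\overline D.
\]
Put $R_k(x)=\psi_k(xe^{2\pi i\vartheta})$. For a fixed $\rho$ close to $1$ and all large $k$, we have $R_k([\rho^{2^n},\rho])\subset D$. There can be no first $x\in(\rho,r_k)$ with $R_k(x)\in\partial D$, because $F_k(R_k(x))=R_k(x^{2^n})$ would belong to $D$. Therefore the endpoint $c_k$ of $R_k$ lies in $\overline D$. This is impossible, since $F_k'(c_k)=0$.
\end{proof}

\begin{coro}\label{C-inf}
If $s_*$ is on the circle at infinity, then $s_*=\binf_t$.
\end{coro}

\begin{proof}[\bf Proof]
The substitution $u=1/\overline z$ turns $g_*$ into the polynomial $u^2+\lambda u$, and turns rays from zero into external rays of the same angles. By Fact (c), the only non-repelling cycle of this polynomial in $\C$ is the fixed point $u=0$. Hence the external rays of angles $2^j\vartheta$ all land there. They are permuted with rotation number $t$, so $\lambda=e^{2\pi it}$ by Lemma~\ref{L-land}.
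\end{proof}

\section{Slow Points for Maps in $\HO$}\label{s3}

\begin{definition}{\bf Slow Points.}
Let $s\in\C\ssm\{0\}$ and $C>0$. A point $z$ is \term{$C$-slow} for $g_s$ if either $F_s(z)=z$, or else $z$ and $F_s(z)$ lie in one Fatou component $U$ and
\[
d_U\big(z,F_s(z)\big)\le C .
\]
Here $d_U$ is hyperbolic distance, with curvature $-1$. The antipode of a $C$-slow point is again $C$-slow.
\end{definition}

\begin{theorem}\label{T-loop}
There is a constant $C$, depending only on $n$, with the following property. If $\fb(s)=re^{2\pi i\vartheta}$ with $r$ close enough to $1$, then there is a self-antipodal closed curve $\Gamma$ which consists of $C$-slow points for $g_s$ and is disjoint from $\psi(\D_{r^2})$.
\end{theorem}

The proof needs some notation and two lemmas. Fix $s$, drop it from the subscripts, and write $r=e^{-2\pi h}$.

Choose a positively oriented homeomorphism $\eta:\RZ\to J$ with $g(\eta(x))=\eta(3x)$. The homeomorphism $\eta^{-1}\circ\ant\circ\eta$ commutes with tripling, so it is $\pm x$ or $\pm x+1/2$. Since it has no fixed point,
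\begin{equation}\label{e-ant}
\ant\big(\eta(x)\big)=\eta(x+1/2).
\end{equation}

For $\Im w>h$ set $\Psi(w)=\psi(e^{2\pi iw})$. Continue $\Psi$ down vertical lines by solving
\[
g\big(\Psi(w)\big)=\Psi(2w).
\]
Then $G(\Psi(w))=\Im w$, where $G$ is the Green's function on $B$, equal to $-\frac1{2\pi}\log|\psi^{-1}|$ near zero and satisfying $G\circ g=2G$. Since $G(c)=h$, the critical point is met only at $w\equiv\vartheta+ih \pmod 1$. Thus $\Psi$ extends holomorphically, with period one, to the domain $\Omega$ obtained from the upper half-plane $\bH$ by removing the slits
\[
\{\theta+iy\;;\;0<y\le 2^{-\ell}h\},\qquad
\ell\ge0,\quad 2^\ell\theta\equiv\vartheta \pmod 1 .
\]

Call $\theta\in\R$ \term{free} if no slit stands on it. Free angles are dense, and are preserved by doubling. The corresponding rays $y\mapsto\Psi(\theta+iy)$ are gradient lines of $G$, disjoint for angles which differ modulo one.

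These rays converge as $y\to0$, uniformly in $\theta$. Indeed, on the compact band $\{y\le G\le2y\}$ the function $G$ is harmonic with finitely many saddles, so the arcs in which the rays cross the band have lengths with a finite supremum $L(y)$. If we use a metric which the hyperbolic map $g$ expands by a factor $\mu>1$ near $J$, then $L(y)\le L(2y)/\mu$ for small $y$, and we can sum a geometric series.

Since disjoint rays land in cyclic order, the landing points can be written as $\eta(Z(\theta))$, where $Z$ is a non-decreasing real function on the free angles and $Z(\theta+1)=Z(\theta)+1$. Denote its one-sided limits by $Z(\theta\pm0)$. Uniform convergence and the density of free angles give, for every real $\theta$,
\begin{equation}\label{e-lim}
\Psi(w)\to\eta\big(Z(\theta\pm0)\big)\qquad
\text{as $w\to\theta$ in $\Omega$ with }\pm(\Re w-\theta)>0 .
\end{equation}

\begin{lem}\label{L-Z}
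There is an integer $\kappa$ such that, for all free $\theta$,
\[
3Z(\theta)=Z(2\theta)+\fl{\theta-\vartheta}+\kappa .
\]
\end{lem}

\begin{proof}[\bf Proof]
The number $N(\theta)=3Z(\theta)-Z(2\theta)$ is an integer, and $N(\theta+1)=N(\theta)+1$. For free angles $\theta<\theta'<\theta+1/2$, let $W\subset B$ be the sector from the ray $\theta$ to the ray $\theta'$, and let $W'$ be the sector from $2\theta$ to $2\theta'$. As a cycle, $g(\partial W)$ is $\partial W'$ plus $N(\theta')-N(\theta)$ full turns around $J$. By the argument principle, a point of $B\ssm\overline{W'}$ has $N(\theta')-N(\theta)$ preimages in $W$, counted with multiplicity, and a point of $W'$ has one more.

It follows that $N$ is non-decreasing. If $\theta<\vartheta<\theta'$, then $c\in W$, so $g(c)\in W'$ has at least two preimages in $W$. Thus $N$ jumps at $\vartheta$. Since it gains only one unit per period, it has no other jump modulo one.
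\end{proof}

List the real numbers which project to the doubling orbit of $\vartheta$ as
\[
\cdots<\theta_{-1}<\theta_0=\vartheta<\theta_1<\cdots,
\qquad \theta_{j+n}=\theta_j+1,
\]
and set
\[
X_{2j-1}=Z(\theta_j-0),\qquad X_{2j}=Z(\theta_j+0).
\]
Thus $X_{\nu+2n}=X_\nu+1$ for all $\nu\in\Z$. The next lemma is the only place where balance is used.

\begin{lem}\label{L-bal}
Each point $\eta(X_\nu)$ is fixed by $F$, and its antipode is $\eta(X_{\nu+n})$.
\end{lem}

\begin{proof}[\bf Proof]
The rotation number $m/n$ and the balance of $\vartheta$ are expressed respectively by
\[
2\theta_j=\theta_{j+m}+\fl{\theta_j}
\qquad\text{and}\qquad
\fl{\theta_j}=\fl{\frac{2j+n}{2n}} .
\]
As $2j+n$ is odd, the last integer part does not change when $2j$ is replaced by $2j-1$. Let $\theta$ tend to $\theta_j$ from either side in Lemma~\ref{L-Z}. For both $\nu=2j-1$ and $\nu=2j$ we obtain
\begin{equation}\label{e-X}
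3X_\nu-X_{\nu+2m}
=\fl{\frac{\nu}{2n}+\frac12}+\fl{\frac{\nu}{2n}}+\kappa
=\fl{\frac\nu n}+\kappa .
\end{equation}
In particular $g$ sends $\eta(X_\nu)$ to $\eta(X_{\nu+2m})$, so $F$ fixes these points. By (\ref{e-X}), the periodic sequence $\delta_\nu=X_{\nu+n}-X_\nu-1/2$ satisfies $\delta_{\nu+2m}=3\delta_\nu$. Hence it vanishes, and (\ref{e-ant}) completes the proof.
\end{proof}

\begin{example}
For $t=1/3$ the balanced angle is $2/7$. With the normalization $\kappa=1$, Equation~(\ref{e-X}) gives
\[
(X_{-1},\ldots,X_4)=(6,\,15,\,18,\,19,\,28,\,31)/26 .
\]
Entries three places apart differ by $1/2$. (Compare \cite[Example 7.3]{BBM}.)
\end{example}

\begin{proof}[\bf Proof of Theorem~\ref{T-loop}]
Consider the slit sector
\[
\Sigma=\{w\;;\;|\Re w|<\Im w\}\ssm\{iy\;;\;0<y\le1\},
\]
and let $\gamma\subset\Sigma$ be the boundary of the triangle with vertices $0$ and $\pm1+2i$, with the vertex $0$ removed. Define
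\[
C=\sup_{w\in\gamma}d_\Sigma(w,2^nw).
\]
This is finite. The top side of $\gamma$ is compact. Along a slanted side, the distance is at most the corresponding distance in the left or right half of $\Sigma$, which is constant by scale invariance.

Suppose that $h<2^{-n}$. Then $\theta_j+h\Sigma\subset\Omega$ for every $j$. In fact, a slit standing on $\theta_j$ has height at most $h$. If a slit of height $2^{-\ell}h$ stands on $\theta\ne\theta_j$, then $\theta$ and $\theta_j$ are distinct multiples of $2^{-\ell}/(2^n-1)$, so $|\theta-\theta_j|$ exceeds that height.

The holomorphic map $\Phi_j(w)=\Psi(\theta_j+hw)$ from $\Sigma$ to $B$ satisfies $F(\Phi_j(w))=\Phi_j(2^nw)$. By the Schwarz--Pick Lemma, the arc $\gamma_j=\Phi_j(\gamma)$ consists of $C$-slow points. By (\ref{e-lim}) and Lemma~\ref{L-bal},
\begin{align*}
\gamma_j&\quad\text{joins}\quad\eta(X_{2j-1})\quad\text{to}\quad\eta(X_{2j}),\\
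\ant(\gamma_j)&\quad\text{joins}\quad\eta(X_{2j+n-1})\quad\text{to}\quad\eta(X_{2j+n}).
\end{align*}
Since $n$ is odd, every $\eta(X_{\nu-1})$ is thereby joined to $\eta(X_\nu)$. These $2n$ arcs, together with their endpoints, form a self-antipodal closed curve $\Gamma$ of $C$-slow points. It avoids $\psi(\D_{r^2})$ because $G\le2h$ on $\Gamma\cap B$.
\end{proof}

\section{Slow Points for Limit Maps}\label{s4}

\begin{lem}\label{L-closed}
Suppose that $s_*$ is finite. If $z_k$ is $C$-slow for $g_k$ and $z_k\to z$, then $z$ is $C$-slow for $g_*$.
\end{lem}

\begin{proof}[\bf Proof]
Here $g_k\to g_*$ uniformly on the sphere, so limits of fixed points of $F_k$ are fixed by $F_*$. Using the antipodal symmetry, we may therefore assume that $z_k\in B_k$. The basins $B_k$ are uniformly bounded, since one neighborhood of infinity is attracted to infinity for all large $k$.

Choose Riemann maps $\phi_k:\D\to B_k$ with $\phi_k(0)=z_k$. Then $F_k(z_k)=\phi_k(a_k)$ with $d_\D(0,a_k)\le C$. Along a subsequence, $\phi_k\to\phi$ and $a_k\to a\in\D$, so that $\phi(0)=z$ and $\phi(a)=F_*(z)$. If $\phi$ is constant, then $F_*(z)=z$. Otherwise $\phi(\D)$ is a connected open set. The iterates of $g_*$ are uniformly bounded there, because $g_*^{\circ j}\circ\phi=\lim_k g_k^{\circ j}\circ\phi_k$. Hence $\phi(\D)$ lies in a Fatou component $U$, and $d_U(z,F_*(z))\le d_\D(0,a)\le C$.
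\end{proof}

By a \term{parabolic basin} we mean one component of the immediate basin of a parabolic cycle. Its \term{root} is the limit of its orbits under the first return map.

\begin{lem}\label{L-root}
Let $U$ be a parabolic basin of exact period $n$ for a rational map $g$, with root $\xi$, and put $F=g^{\circ n}$. Suppose that the cycle of $U$ contains only one critical point, counted with multiplicity. Then for every $C>0$ the set
\[
\{\xi\}\cup\big\{z\in U\;;\;d_U(z,F(z))\le C\big\}
\]
is compact.
\end{lem}

\begin{proof}[\bf Proof]
By Lemma~\ref{L-model}, there is a conformal isomorphism $\phi:\bH\to U$ which conjugates $w\mapsto w'=w-1/w$ to $F$. Since $\Im w'=(1+|w|^{-2})\Im w$, we have
\[
2\sinh\frac{d_\bH(w,w')}2=\frac{|w-w'|}{\sqrt{\Im w\,\Im w'}}
=\frac1{\Im w\,\sqrt{1+|w|^2}} .
\]
Thus the points in question correspond to a set of the form
\[
E=\big\{w\;;\;\Im w\,\sqrt{1+|w|^2}\ge\varepsilon\big\},\qquad\varepsilon>0 .
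\]
This set is closed in $\C$, and it meets each large circle about the origin in a single arc, centered on the positive imaginary axis. Hence $E_R=E\cap\{|w|\ge R\}$ is connected for large $R$, and
\[
Y=\overline{\phi(E)}\ssm\phi(E)=\bigcap_R\overline{\phi(E_R)}
\]
is a connected subset of $\partial U$. By Fact (d), every point of $Y$ is fixed by $F$. There are only finitely many fixed points, so $Y$ is a single point. The orbit of $w=i$ tends to infinity along the imaginary axis, so this point is $\xi$.
\end{proof}

\section{Fjords}\label{s5}

\begin{proof}[\bf Proof of Theorem~\ref{T-fj}]
By Corollary~\ref{C-inf}, it remains to exclude a finite limit $s_*$. Suppose that there is one, and let $C$ be the constant of Theorem~\ref{T-loop}.
\medskip

{\bf First Step (Two parabolic cycles).}
By Lemmas~\ref{L-par} and \ref{L-land}, the map $g_*$ has a parabolic basin $U$ of exact period $n$. The basin $\ant_*(U)$ belongs to a different cycle. For if $\ant_*(U)=g_*^{\circ j}(U)$, then $n$ divides $2j$, and hence divides $j$. This would give $\ant_*(U)=U$, so that the root of $U$ would be its own antipode.

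There are four critical points, counted with multiplicity, and two of them are $0$ and $\infty$. By Fact (b), each of our two cycles contains exactly one of the others, and the only periodic Fatou components are these $2n$ parabolic basins together with $B_*$ and $\ant_*(B_*)$.
\medskip

{\bf Second Step (Separating the slow points).}
For each fixed point $\xi\ne0,\infty$ of $F_*$, let $K_\xi$ consist of $\xi$ and the $C$-slow points in any parabolic basins with root $\xi$. These finitely many sets are pairwise disjoint, and they are compact by Lemma~\ref{L-root}. By the first step, they contain every $C$-slow point outside $B_*\cup\ant_*(B_*)$.
\medskip

{\bf Third Step (The limit of the loops).}
Let $\Gamma_*$ be a Hausdorff limit of the curves $\Gamma_k$ of Theorem~\ref{T-loop}. It is non-empty, connected and self-antipodal, and its points are $C$-slow by Lemma~\ref{L-closed}. Since $\psi_k\to\psi_*$, each compact subset of $B_*$ lies in $\psi_k(\D_{r_k^2})$ for large $k$. Hence $\Gamma_*$ avoids $B_*$, and by symmetry it avoids $\ant_*(B_*)$.

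Being connected, $\Gamma_*$ must lie in a single $K_\xi$. Being self-antipodal, it also lies in $\ant_*(K_\xi)=K_{\ant_*(\xi)}$. These two sets are disjoint, since $\ant_*(\xi)\ne\xi$. This contradiction proves the theorem.
\end{proof}

\appendix
\section{Periodic rays and parabolic basins}

The following standard facts about rational maps were used above.

\begin{itemize}
\item[\bf(a)] If the inverse B\"ottcher map at a superattracting fixed point extends holomorphically to $\D$, then it maps $\D$ conformally onto the immediate basin \cite[Theorem 9.3]{M}.

\item[\bf(b)] Every cycle of attracting or parabolic basins contains a critical point. If all critical points lie in such basins, then there is no other kind of periodic Fatou component \cite[\S\S8, 10, 11, 15, 16]{M}.

\item[\bf(c)] A quadratic polynomial has at most one non-repelling cycle in $\C$ \cite{Do}.

\item[\bf(d)] In a hyperbolic domain $U$ of the sphere, the spherical diameter of a hyperbolic ball of fixed radius tends to zero as its center tends to $\partial U$ \cite[Theorem 3.4]{M}.
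\end{itemize}

The last two lemmas are also classical. (Compare \cite{DH}, \cite[\S18]{M} and \cite[Lemma 2.4]{GM}.) We recall their proofs because they are often stated only for polynomials.

\begin{lem}\label{L-land}
Suppose that a rational map $g$ is conformally conjugate to $\zeta\mapsto\zeta^2$ on an invariant Fatou component. Then a ray of exact period $n$ in this component lands at a repelling or parabolic fixed point $\xi$ of $g^{\circ n}$. In the parabolic case, the basins with root $\xi$ have exact period $n$. If in addition $g(\xi)=\xi$, then the multiplier is $e^{2\pi i\tau}$, where $\tau$ is the rotation number with which the $n$ images of the ray are permuted around $\xi$.
\end{lem}

\begin{proof}[\bf Proof]
Near the end of the ray, $g^{\circ n}$ moves points a bounded hyperbolic distance. By Fact (d), the accumulation set is a connected set of fixed points of $g^{\circ n}$, hence a single point $\xi$. By the Snail Lemma \cite[\S16]{M}, either $\xi$ is repelling or $g^{\circ n}$ has multiplier $1$ at $\xi$.

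In the second case, let $g^{\circ p}$ be the first iterate which fixes $\xi$ with multiplier $1$. Then $p$ divides $n$, and $p$ is the period of the basins with root $\xi$. In a repelling Fatou coordinate for $g^{\circ p}$, the end of the ray is part of a curve $\sigma$ invariant under translation by $n/p$. The curve $\sigma+1$ reaches the same greatest and least heights as $\sigma$. It therefore lies neither entirely above nor entirely below $\sigma$, so the two meet, and by periodicity they meet arbitrarily far to the left. Since distinct rays are disjoint, $g^{\circ p}$ preserves the ray, and $p=n$. If $g(\xi)=\xi$, it follows that the $n$ images of the ray arrive along distinct repelling directions, and these directions are rotated by the multiplier.
\end{proof}

\begin{lem}\label{L-model}
Under the hypotheses of Lemma~$\ref{L-root}$, the map $F:U\to U$ is conformally conjugate to $w\mapsto w-1/w$ on $\bH$.
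\end{lem}

\begin{proof}[\bf Proof]
Pull an attracting petal back repeatedly around the cycle of basins. At each step we have a connected branched cover of a disk with at most one critical point, which is simple. By the Riemann--Hurwitz formula, this cover is again a disk, of degree two or one according as the critical point is present or not. These disks exhaust the basins. Hence $U$ is simply connected and $F:U\to U$ has degree two.

Identify $U$ with $\bH$, placing the Denjoy--Wolff point at infinity. After a real affine change of variable, the map is $w\mapsto aw+b-1/w$ with $a\ge1$ and $b\in\R$. The hyperbolic steps of an orbit $w_0,w_1,\ldots$ tend to zero, as one sees in a petal on which $F$ is conjugate to the unit translation of a right half-plane. If $a>1$, every step would be at least $\log a$. If $a=1$ and $b\ne0$, then $w_{j+1}-w_j\to b$, so $w_j\sim jb$ and
\[
\Im w_j=\Im w_0\prod_{\ell<j}\big(1+|w_\ell|^{-2}\big)
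\]
would stay bounded. Again the steps could not tend to zero. Thus $a=1$ and $b=0$.
\end{proof}

\begin{thebibliography}{BBM}

\bibitem[BBM]{BBM} A. Bonifant, X. Buff and J. Milnor, \emph{Antipode preserving cubic maps: the fjord theorem}, Proc. London Math. Soc. (3) \textbf{116} (2018), 670--728. Statement numbers and comparisons refer to arXiv:1512.01850.

\bibitem[De]{De} A. Deniz, \emph{Convergence of rays with rational argument in hyperbolic components}, arXiv:1406.5469.

\bibitem[Do]{Do} A. Douady, \emph{Syst\`emes dynamiques holomorphes}, S\'eminaire Bourbaki, Ast\'erisque \textbf{105--106} (1983), 39--63.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes I, II}, Publ. Math. d'Orsay, 1984--85.

\bibitem[G]{G} L. Goldberg, \emph{Fixed points of polynomial maps I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 679--685.

\bibitem[GM]{GM} L. Goldberg and J. Milnor, \emph{Fixed points of polynomial maps II}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 51--98.

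\bibitem[L]{L} Y. Luo, \emph{On geometrically finite degenerations II: convergence and divergence}, arXiv:2102.00357.

\bibitem[MSS]{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 193--217.

\bibitem[M]{M} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.

\bibitem[PR]{PR} C. L. Petersen and G. Ryd, \emph{Convergence of rational rays in parameter spaces}, in The Mandelbrot Set, Theme and Variations, London Math. Soc. Lecture Note Ser. \textbf{274} (2000), 161--172.

\bibitem[PZ]{PZ} C. L. Petersen and S. Zakeri, \emph{Hausdorff limits of external rays: the topological picture}, arXiv:2309.01027.

\bibitem[T]{T} Tan Lei, \emph{On pinching deformations of rational maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), 353--370.

\bibitem[TY]{TY} Tan Lei and Yin Yongcheng, \emph{Local connectivity of the Julia set for geometrically finite rational maps}, Sci. China Ser. A \textbf{39} (1996), 39--47.

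\end{thebibliography}

\end{document}
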